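\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bG}{\mathbf G}
\newcommand{\bP}{\mathbf P}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\title{The classification of linear MRD-codes\\ of every large length over large fields}
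\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify the $\FF_{q^n}$-linear maximum rank distance codes of length $n$
and dimension or codimension $k\ge3$, when $n\ge k^c$ for an absolute constant
$c$ and $q$ is large in terms of $n$. Each of them is equivalent to a
generalized Gabidulin code or to a generalized twisted Gabidulin code. Nothing
is assumed about the divisors of $n$, the characteristic, or the polynomials
spanning the code. In this range the result settles the problems of Giuzzi and
Zullo on the invariants of MRD-codes.
\end{abstract}

\section{Introduction}
The study of codes in the rank metric goes back to Delsarte \cite{De} and
Gabidulin \cite{Ga}. They proved that a code of $t\times n$ matrices over
$\FF_q$, $t\le n$, with minimum rank distance $d$ has at most $q^{n(t-d+1)}$
elements, and they constructed codes of this size, now called \emph{maximum
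rank distance} (MRD) codes.

Write $[i]=q^i$ and let $\cL_{n,q}$ be the space of the polynomials
$\sum_{i<n}a_ix^{[i]}$ over $\FF_{q^n}$. A $k$-dimensional
$\FF_{q^n}$-subspace $\cC$ of $\cL_{n,q}$ is MRD when its nonzero elements have
rank at least $n-k+1$. Two families are known for all $n$ and $k$, the
generalized Gabidulin codes \cite{De,Ga,KG} and the generalized twisted
Gabidulin codes \cite{Sh,LTZ}:
\[
\cG_{k,s}=\langle x,x^{[s]},\dots,x^{[s(k-1)]}\rangle,\qquad
\cH_{k,s}(\eta)=\langle x+\eta x^{[sk]},x^{[s]},\dots,x^{[s(k-1)]}\rangle,
\]
where $\gcd(s,n)=1$ and $\mathrm N_{q^n/q}(\eta)\ne0,(-1)^{nk}$.
Horlemann-Trautmann and Marshall \cite{HM} characterized the first family by
the intersections of $\cC$ with its conjugates $\cC^{[j]}$, and Giuzzi and
Zullo \cite{GZ} did so for the second. The latter authors introduced
\[
h(\cC)=\max\{\dim(\cC\cap\cC^{[j]}):\gcd(j,n)=1\}
\]
and the largest dimension $\ind(\cC)$ of a generalized Gabidulin subcode. They
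noticed that $h(\cC)\ge k-2$ in all the examples then known, and asked which
values these invariants take on MRD-codes. Behind this lies the basic question
of the subject: are there other linear MRD-codes?

If the extension degree may be much larger than the length, there are many, and
all admissible intersection patterns occur \cite{LY}. In $\cL_{n,q}$ there are
further families with $k=2$ and $n$ even (see \cite{GGLT}), and the linear sets
attached to the case $k=2$ have been classified for $n\le5$ \cite{CZ,LP}. For
$3\le k\le n-3$ there are sporadic examples with $n=7,8$ \cite{CMPZh}. The
classification results in the literature for these dimensions concern codes
spanned by monomials \cite{CMPZh,BZ}, or \emph{exceptional} codes, whose
generators are fixed while $n$ grows, under further hypotheses on the
generators \cite{BZZ,BG}. We make no assumption on the generators.

\begin{theorem}\label{main}
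There are an absolute constant $c$ and a function $q_0(n)$ with the following
property. If $k\ge3$, $n\ge k^c$ and $q\ge q_0(n)$, then every
$\FF_{q^n}$-linear MRD-code in $\cL_{n,q}$ of dimension $k$ or $n-k$ is
equivalent to a generalized Gabidulin code or to a generalized twisted
Gabidulin code.
\end{theorem}

The theorem covers every large $n$, prime or composite. So the subfields which
give rise to new codes in dimension $2$ give none in any fixed higher
dimension. By the examples just mentioned, neither $k\ge3$ nor a lower bound on
$n$ can be dropped.

As in \cite{BZ,BZZ}, and in Menichetti's work on division algebras \cite{Me},
we obtain words of low rank from absolutely irreducible varieties over $\FF_q$.
Here no equations are available, and the variety of such words can have many
components. We show that if the conjugates of $\cC$ are well connected, then
most small generic sections select the same irreducible subvariety, which is
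therefore fixed by Frobenius. Otherwise the conjugates are arranged along a
cycle, and we determine the group generated by the transfer maps around it.

\subsection{Structure of the paper}
Section~\ref{prelim} attaches to a code a configuration of subspaces and
studies its minors. Section~\ref{small} describes the transversals of small
configurations. In Section~\ref{sep} we deduce that the configuration of an
MRD-code cannot be well connected. Section~\ref{charact} treats the remaining
configurations and proves Theorem~\ref{main}. Section~\ref{disting} gives the
consequences for the invariants of \cite{GZ} and some open problems.

\section{Preliminaries}\label{prelim}
Throughout, $\KK$ is an algebraically closed field of characteristic $p>0$. The
\emph{locus} over $\KK$ of a point with coordinates in an extension of $\KK$ is
the irreducible $\KK$-variety of which it is a generic point. Random choices
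are uniform, and implied constants are absolute unless stated otherwise.

\subsection{MRD-codes as configurations of subspaces}
\begin{definition}
Let $0<k<n$. An \emph{$(n,k)$-configuration} $M$ is an $n$-dimensional
$\KK$-space $V$ with a family of $n$ subspaces $W_j$ of dimension $k$. For a
set $S$ of indices put
\[ W_S=\sum_{j\in S}W_j,\qquad f(S)=f_M(S)=\dim W_S-|S|. \]
We call $M$ \emph{general} if $\dim W_S=\min(k|S|,n)$ for all $S$. A
\emph{transversal} is an $(n-k)$-dimensional subspace $N$ meeting every $W_j$
nontrivially.
\end{definition}

The function $f$ is submodular. The variety $X(M)$ of transversals is cut out
of the Grassmannian by the Pl\"ucker vectors $\omega_j\in\bigwedge^kV$ of the
$W_j$, regarded as linear forms. The dual $M^*=(V^*,(W_j^\perp))$ is an
$(n,n-k)$-configuration, and $N\mapsto N^\perp$ identifies $X(M)$ with
$X(M^*)$.

Evaluation on a basis identifies $\cL_{n,q}$ with $\FF_{q^n}^n$, and conjugation
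with the coordinatewise Frobenius map $\sigma$. The configuration $M_\cC$ of a
code $\cC$ has $V=\overline\FF_q^{\,n}$ and
$W_j=\sigma^j(\cC\otimes\overline\FF_q)$, with $j\in\Gamma=\ZZ/n\ZZ$. A word
has rank at most $n-k$ if and only if it lies in an $(n-k)$-dimensional
subspace which is \emph{rational}, that is, defined over $\FF_q$. So $\cC$ is
MRD if and only if $X(M_\cC)$ has no rational point.

We use the Lang--Weil theorem \cite{LW} in this form: a $\sigma$-stable
irreducible projective variety, whose degree and ambient dimension are bounded
in terms of $n$, has a rational point if $q$ is large in terms of $n$.

\subsection{Minors and the Hasse invariant}
Let $[b_j]$ be a generic point of $\PP(W_j)$. The \emph{deletion}
$M\backslash j$ consists of $V/\langle b_j\rangle$ and the images of the other
subspaces. Let $[a_i]$ be a generic point of $\PP(W_i^\perp)$. The
\emph{contraction} $M/i=(M^*\backslash i)^*$ consists of $\ker a_i$ and its
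intersections with the other subspaces. These \emph{minors} are taken over the
algebraic closure of the field generated by the \emph{parameter} $[b_j]$ or
$[a_i]$. We identify their transversals with the transversals of $M$ which
contain $b_j$, respectively lie in $\ker a_i$.

Let $D=k(n-k)$. On the Grassmannian, $\mathcal O(-e)$ has no cohomology for
$0<e<n$, and the only cohomology of $\mathcal O(-n)$ is the line $H^D$; see
\cite{BK}. For a form $F$ of degree $n$, the map $x\mapsto F^{p-1}x^p$ on this
line is given by a scalar $\mathrm{Ha}(F)$, the \emph{Hasse invariant}. It is
an $\mathrm{SL}(V)$-invariant homogeneous polynomial of degree $p-1$ in $F$.
Fulton's formula \cite{Fu} says that the number of points of a proper scheme
over $\FF_Q$ is, modulo $p$, the alternating trace of Frobenius on the
cohomology of its structure sheaf. Hence, for a form $F$ over $\FF_Q$, we have
modulo $p$
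\begin{equation}\label{fulton}
\#\{F\ne0\}(\FF_Q)\equiv
\begin{cases}0&\text{if }0<\deg F<n,\\
\pm\mathrm{Ha}(F)^{(Q-1)/(p-1)}&\text{if }\deg F=n.\end{cases}
\end{equation}
We call $M$ \emph{ordinary} if $\mathrm{Ha}(\prod\omega_j)\ne0$. This property
is preserved by duality.

\begin{lemma}\label{ord}
The configuration of an MRD-code is ordinary. If $M$ is ordinary, then:
\begin{enumerate}
\item $\sum_j\dim(W_j\cap G)\le k\dim G$ for each subspace $G$; in particular
$f\ge0$;
\item $M\backslash j$ is an ordinary $(n-1,k)$-configuration if $k<n-1$, and
$M/i$ is an ordinary $(n-1,k-1)$-configuration if $k>1$;
\item if $(n,k)=(4,2)$, then $X(M)$ consists of two reduced points.
\end{enumerate}
\end{lemma}
\begin{proof}
For an MRD-code, $\prod\omega_j$ is defined over $\FF_q$ and vanishes at no
rational point. The Grassmannian has $1$ point modulo $p$, so \eqref{fulton}
gives the first claim.

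(1) Let $g=\dim G$, and let $\lambda\in\KK^*$ act by $\lambda^{n-g}$ on $G$ and
by $\lambda^{-g}$ on a complement. All weights of $\prod\omega_j$ are at least
$n(\sum\dim(W_j\cap G)-kg)$. If this number were positive, every homogeneous
invariant of positive degree would vanish on $\prod\omega_j$.

By \eqref{fulton} and inclusion--exclusion, $n$ linear forms over $\FF_Q$ have
a number of common zeros $\not\equiv1\pmod p$ exactly when their product has
nonzero Hasse invariant. For (2) and (3), specialize $M$ to an ordinary
configuration over some $\FF_Q$.

(2) If the claim on $M\backslash j$ failed, the Hasse invariant of
$\prod_{i\ne j}\omega_i$ modulo $b$ would vanish for generic, hence for all,
$[b]\in\PP(W_j)$. This includes the case in which some $W_i$ drops in
dimension. After specializing, count the pairs $([b],N)$ over $\FF_Q$ with
$b\in N\cap W_j$. Each $[b]$ and each transversal $N$ occurs $1$ time modulo
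$p$. So $\#X(M)(\FF_Q)\equiv1$, a contradiction. Contraction is dual.

(3) After specializing, the four forms are independent, since three forms have
$1$ common zero modulo $p$. The line which they define is neither tangent to
the Klein quadric nor contained in it, for the same reason. These conditions
are open.
\end{proof}

Write $M[T]$ for the result of deleting all the indices outside $T$, and $M/I$
for that of contracting those in $I$. Rado's theorem (see \cite{Lo1}) states
that for generic $b_j\in W_j$, $j\in J$, and a fixed subspace $G$,
\[
\dim(G+\langle b_j:j\in J\rangle)=\min_{S\subseteq J}\bigl(\dim(G+W_S)+|J\setminus S|\bigr).
\]
So, for ordinary $M$,
\begin{equation}\label{rado}
f_{M[T]}(R)=\min\{f_M(S):S\cap T=R\}.
\end{equation}
In particular, deletions of general configurations are general.

\begin{lemma}\label{random}
Let $M$ be an ordinary $(n,k)$-configuration and $2\le k<m\le\eps n$. With
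probability $1-O(k^2m^2\eps)$, a random $m$-set $T$ satisfies:
\begin{itemize}
\item[(a)] $f(S)\ge(k-1)m$ whenever $T\subseteq S$ and $|S|\le2\eps n$;
\item[(b)] $f(S)\ge m$ whenever $S\cap T=\emptyset$ and $n-|S|\le2\eps n$.
\end{itemize}
If moreover $f(S)\ge m$ whenever $\eps n<|S|<(1-\eps)n$, then $M[T]$ is general
for these $T$.
\end{lemma}
\begin{proof}
We may assume $u=\lfloor1/(8\eps)\rfloor\ge2m$. Enlarge $T$ to a random $u$-set
$T'$. If $T$ violates (a) or (b), fix a witness $S$. With probability at least
$1/2$ we have $S\cap T'=T$, respectively $S\cap T'=T'\setminus T$. By
\eqref{rado}, in $M[T']$ the spaces indexed by $T$ are then dependent,
respectively those indexed by $T'\setminus T$ do not span. It suffices to show
that, given $T'$, both events have probability $O(k^2m^2/u)$.

Choose the elements of $T$ one at a time, and let $R$ be the set chosen so far.
By Lemma~\ref{ord}(1), $W_R$ meets at most $k^2m$ of the spaces. This bounds
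the first event. Next, suppose that the spaces indexed by $T'\setminus R$ span,
and that $l$ of them are indispensable for this. These give $l$ independent
linear forms, each nonzero on just one space outside $R$. Lemma~\ref{ord}(1),
applied to their common kernel, gives $kl\le l+k|R|$. So $l\le2m$, which bounds
the second event.

If $M[T]$ is not general, some $S$ has
$f(S)<\min((k-1)|S\cap T|,|T\setminus S|)\le m$. Adding an index raises $f$ by
at most $k-1$, and removing one raises it by at most $1$. So, under the last
hypothesis, $S\cup T$ violates (a) or $S\setminus T$ violates (b).
\end{proof}

The next lemma is an approximate substitute for the Dilworth truncation formula
of \cite{Lo1}, which does not apply because $a_i$ is not generic in $V^*$.

\begin{lemma}\label{circuit}
Let $M$ be an ordinary general $(m,k)$-configuration and $|I|\le k-2$. Then
$f_{M/I}(S)\ge\min(|S|,\,m-k^2-|S|)$ for all $S$.
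\end{lemma}
\begin{proof}
Let $L_j\subseteq W_j$ be the spaces of $M/I$. It suffices to prove
$\dim L_S\ge m-k^2$ when $S$ is minimal such that the $L_j$, $j\in S$, are
dependent. Then $W_S=V$, as $M$ is general. Take a relation $\sum w_j=0$, with
$0\ne w_j\in L_j$, over the field generated by the vectors $a_i$.

If $v\in V^*$ vanishes on $L_S$, its restriction to $W_j$ is
$\sum_it_{ij}a_i$, and the scalars $t_{ij}$ determine $v$. For a $\KK$-vector
$y\in W_i^\perp$, let $\partial$ be the $\KK$-derivation with $\partial a_i=y$
and $\partial a_{i'}=0$ for $i'\ne i$. Then $\partial w_j\in W_j$,
$a_i(\partial w_j)=-y(w_j)$ and $a_{i'}(\partial w_j)=0$. Thus
$0=v(\sum\partial w_j)=-y(\sum_jt_{ij}w_j)$, that is,
$\sum_jt_{ij}w_j\in W_i$. By minimality the $w_j$ satisfy only one relation, so
$(t_{ij})_j$ lies in a space of dimension at most $k+1$. Hence $L_S$ has
codimension at most $|I|(k+1)<k^2$ in $V$.
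\end{proof}

\section{Transversals of small configurations}\label{small}
We call $2$-dimensional subspaces \emph{lines}, and write $L_t$ for $W_t$ when
$k=2$.

Take an ordinary general $(4,2)$-configuration, with transversals $N,N'$, and
put $d_{st}=\omega_s\wedge\omega_t$. As the $L_t$ are pairwise skew,
$V=N\oplus N'$ and $L_t=\langle x_t,x_t'\rangle$ with $x_t\in N$, $x'_t\in N'$.
Let $z(N)=[x_1x_2][x_3x_4]/([x_1x_3][x_2x_4])$ be the cross-ratio on $N$. In
the dual configuration $z(N^\perp)=z(N')$. Writing $z=z(N)$ and $z'=z(N')$, we
have
\begin{equation}\label{cross}
zz'=\frac{d_{12}d_{34}}{d_{13}d_{24}},\qquad
(1-z)(1-z')=\frac{d_{14}d_{23}}{d_{13}d_{24}}.
\end{equation}

\subsection{Five lines}
A \emph{quintuple} is an ordinary general $(5,2)$-configuration $M$. Any three
of its lines span $V$, and so are met by exactly one line. By
Lemma~\ref{ord}(1), no line meets all five.

Let $Y\subseteq X(M)$ be irreducible, with generic point $N$. For each $t$,
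either $N\cap L_t$ is a constant point $\langle b_t\rangle$, or it contains a
generic point of $L_t$. The indices of the second kind form the \emph{support}
of $Y$. We call $Y$ a \emph{branch} if its support is not empty, and a
\emph{small branch} if the support has size $1$ or $2$. The branches with $t$
in their support are the loci of the two transversals of $M\backslash t$. So
there are at most two of them, and they have dimension at most $1$.

If the support is empty, the five $b_t$ span $N$ and $Y$ is a point. Every
component of $X(M)$ has positive dimension, so it is a branch. Thus $X(M)$ is a
curve, of degree $5$ when counted with multiplicities.

An index $t$ is \emph{special} if there is a relation
\begin{equation}\label{special}
\sum_{s\ne t}\lambda_s\omega_s=e\wedge e',\qquad 0\ne e\in L_t,\quad(\lambda_s)\ne0.
\end{equation}
All four $\lambda_s$ are then nonzero, because the lines are skew and no $L_u$
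lies in the span of two others. A \emph{pencil} is a line
$\{N:\Pi\subset N\subset H\}$ of the Grassmannian.

\begin{lemma}\label{five}
In a quintuple the following hold.
\begin{enumerate}
\item No support has size $3$.
\item The small branches are the pencils in $X(M)$ and the single transversals
containing some $L_s$. If $t$ is outside the support of a small branch, then
$b_t\in L_u+L_v$ for some $u,v\ne t$.
\item At most two sets of size $1$ are supports.
\item If a support omits only $t$, then $t$ is special. If there is no small
branch, at most two indices are special.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) With support $\{1,2,3\}$, the space $N$ would lie in
$L_1+\langle b_4,b_5\rangle$, which would then contain $L_1,L_2,L_3$.

(2) Let $s$ be in the support of a small branch. If $N$ is constant, it
contains $L_s$, and $N=L_s+\langle b_u\rangle$ for each $u\ne s$. Otherwise the
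constant points, at least three in number, span a line $\Pi$, and $N$ runs
through the pencil between $\Pi$ and $\Pi+L_s$. This also gives the claim on
$b_t$. Conversely, the hyperplane $H$ of a pencil contains $L_s$ for every $s$
in its support, and a transversal contains at most one $L_s$.

(3) If pencils had supports $\{1\}$ and $\{2\}$, their lines $\Pi$ would both
be the line meeting $L_3,L_4,L_5$, and it would meet all five. Suppose that
transversals $N_1,N_2$ contain $L_1,L_2$ respectively. Both lie in $H=L_1+L_2$,
so the line $N_1\cap N_2$ contains the points $L_t\cap H$ for $t=3,4,5$. It
also meets $L_1$ and $L_2$, again a contradiction.

(4) Such a branch is a curve, not a pencil, of transversals through $e=b_t$. It
spans at least a plane, so the other four $\omega_s$ are dependent modulo $e$.
This is \eqref{special}. Conversely, \eqref{special} yields a curve of
transversals through $e$. If there is no small branch, this gives a component
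of degree at least $2$ whose support omits only $t$. The total degree is $5$.
\end{proof}

A quintuple is \emph{regular} if all its branches have full support. Then
$X(M)$ has at most two components, and none is a pencil. So it is an
irreducible quintic or the union of a cubic and a conic. We call the quintic or
the cubic its \emph{upper} component, and the quintic or the conic its
\emph{lower} component.

\begin{lemma}\label{regular}
Let $M$ be a regular quintuple, and regard the $d_{st}$ of $M\backslash5$ as
linear forms in $b\in L_5$. The products $d_{12}d_{34}$, $d_{13}d_{24}$,
$d_{14}d_{23}$ have no common zero. If $X(M)$ is reducible, they are pairwise
coprime, and $z(N)$ is constant for the transversal $N$ of $M\backslash 5$
which lies on the cubic.
\end{lemma}
\begin{proof}
Up to relabelling, a common zero $b$ is a zero of $d_{12},d_{13},d_{23}$ or of
$d_{14},d_{24},d_{34}$. In the first case $b$ lies on the line $\Pi$ meeting
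$L_1,L_2,L_3$, and the planes joining $\Pi$ to the points of $L_4$ form a
pencil in $X(M)$. In the second case $L_4+\langle b\rangle$ is a transversal.
Both contradict regularity.

Let $N'$ run through the conic. Its plane does not lie in the Grassmannian,
since $X(M)$ is a curve. So the lines $N'^\perp$ form a regulus in a hyperplane
$e^\perp$ of $V^*$. No $L_t$ contains $e$, for otherwise $N'\supset L_t$.
Therefore the $L_t^\perp\cap e^\perp$ are lines of the opposite regulus, and
$z=z(N)=z(N'^\perp)$ is constant. By \eqref{cross},
$d_{12}d_{34}/z+d_{14}d_{23}/(1-z)=d_{13}d_{24}$, which gives coprimality.
\end{proof}

\subsection{Regular minors}
\begin{lemma}\label{many}
Let $M$ be an ordinary general $(m,2)$-configuration, $m\ge6$.
\begin{enumerate}
\item For a $4$-set $T$ and distinct $s,t\in T$, the multilinear form
$d_{st}=\omega_s\wedge\omega_t\wedge\bigwedge_{j\notin T}b_j$ on
$\prod_{j\notin T}L_j$ is irreducible.
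\item $M[R]$ is regular for all but a fraction $O(1/m)$ of the $5$-sets $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A factorization would separate two variables $b_i,b_j$. But in the general
configuration $M[T\cup\{i,j\}]$, both $L_i$ and $L_j$ are complements of
$L_s+L_t$. So $d_{st}$ has rank $2$ as a bilinear form in $b_i,b_j$.

(2) Call a set $P$ \emph{exceptional} if it is the support of a small branch of
some $M[R]$. We claim that it is then such a support for every $5$-set
containing it. It suffices to replace $t\in R\setminus P$ by $j\notin R$. Put
$T=R\setminus\{t\}$. By Lemma~\ref{five}(2), the parameters of $M[R]$ and the
constant point $[b_t]$ form a generic point of a hypersurface $d_{uv}=0$. By
(1), the $[b_i]$ with $i\notin T\cup\{j\}$ are independent generic points, and
$[b_j]$ is algebraic over them. So $M[T\cup\{j\}]$ can be formed over the same
field as $M[R]$, and the branch consists of transversals of it. The new support
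meets $T$ in $P$. If it contained $j$, then $N=L_j+\langle b_u\rangle$ for
$u\in T\setminus P$; this constant space would also contain a line indexed by
$P$, which is impossible. This proves the claim.

Consequently each index lies in at most two exceptional sets, and at most two
exceptional sets have size $1$. So all but a fraction $O(1/m)$ of the $5$-sets
are \emph{clean}, that is, contain no exceptional set.

Suppose that $5$ is special in a clean set $R=\{1,\dots,5\}$. We claim that it
is special in each clean set $R'=\{j,2,3,4,5\}$. Reducing \eqref{special}
modulo $b_1$ gives, for $T=\{2,3,4,5\}$,
\begin{equation}\label{two}
\lambda_2d_{25}+\lambda_3d_{35}+\lambda_4d_{45}=0,\qquad
d_{34}/\lambda_2+d_{24}/\lambda_3+d_{23}/\lambda_4=0.
\end{equation}
The point $(\lambda_2:\lambda_3:\lambda_4)$ is algebraic over the function
field of $\prod_{i\notin R}\PP(L_i)$. Take a valuation lying over a prime
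divisor of this product, and its Gauss extension to the variable $[b_1]$. By
(1), the ratios of the $d_{st}$ are units. By \eqref{two}, both the least and
the greatest value of $\lambda_2,\lambda_3,\lambda_4$ are attained twice, so
the three values are equal. Hence we may take
$\lambda_2,\lambda_3,\lambda_4\in\KK$.

Now work in $M[R']$, and put
$\theta=\lambda_2\omega_2+\lambda_3\omega_3+\lambda_4\omega_4$. By \eqref{two},
the $4$-vectors $\theta\wedge\omega_5$ and $\theta^{(2)}$ (the divided square)
have zero product with every $b\in L_j$. So $\theta\wedge\omega_5$ is a
multiple of $\omega_j\wedge\omega_5$, and some $\theta'=\theta+\lambda\omega_j$
has $\theta'\wedge\omega_5=0$. If $\theta'$ has rank at most $2$, then $5$ is
special. Otherwise $\theta'^{(2)}\ne0$ has zero product with $L_5$ and $L_j$,
so $\theta',\theta\in\bigwedge^2H$ with $H=L_5+L_j$. Contracting $\theta$ with
an equation of $H$ shows that the points $L_s\cap H$, $s=2,3,4$, lie on a line
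$\Pi$. The pencil between $\Pi$ and $H$ consists of transversals, although $R'$
is clean. This proves the second claim.

For large $m$, any two clean sets through a given index are joined by such
replacements. So an index which is special in one of them is special in all.
Among seven such indices, three would lie in a common clean set, against
Lemma~\ref{five}(4). By Lemma~\ref{five}, a clean set avoiding these at most
six indices is regular.
\end{proof}

The next lemma lets us follow a component from one minor to another.

\begin{lemma}\label{six}
Let $M$ be an ordinary general $(6,k)$-configuration on $\{1,2,3,4,i,j\}$.
\begin{enumerate}
\item If $k=2$ and $M\backslash i$, $M\backslash j$ are regular, then their
upper components have the same locus over $\KK$.
\item If $k=3$ and $M/i$, $(M\backslash j)^*$ are regular quintuples, then the
upper component of the former and the lower component of the latter have the
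same locus over $\KK$.
\end{enumerate}
Here the locus of a component means that of its generic point in $X(M)$.
\end{lemma}
\begin{proof}
The two minors have a common $(4,2)$-minor. In (2), identify $W_i^\perp$ with
$W_j^*$; in either order, its parameters form a generic pair $([a],[b])$ with
$b\in W_j$ and $a(b)=0$. The transversals $N,N'$ of the common minor are
generic points of the components of both curves. If they are conjugate over the
field of the parameters, all the loci coincide. Otherwise both are defined over
that field, and both curves are reducible. Let $N$ lie on the cubic of the
first minor, and suppose the claim false. By Lemma~\ref{regular}, $z$ depends
only on the parameter at $i$, and $z'$ only on the parameter at $j$.

(1) By \eqref{cross}, $z$ and $z'$ are integral over the polynomial ring with
the $d_{st}$ inverted, and their product is a unit. So they are units. Each
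$d_{st}$ is irreducible and involves both parameters, hence $z$ and $z'$ are
constant. The three products are then proportional, against
Lemma~\ref{regular}.

(2) Write $W_t$ as the graph of an isomorphism $G_t:W_j\to W_i$ and put
$g_{st}=G_t^{-1}G_s$, so that $g_{su}=g_{tu}g_{st}$. We have
$d_{st}=\omega_s\wedge\iota_a\omega_t\wedge b$, where $\iota_a$ is contraction.
Decomposing $b$ in $W_s\oplus W_t$ shows that $d_{st}$ is a nonzero constant
times $a((1-g_{st})^{-1}b)$.

For generic $a$ the three products are pairwise coprime in $b$. So the zero of
$d_{st}$ on the line $\ker a$ lies on a component of the fixed curve
$z'\in\{0,1,\infty\}$ in the plane $\PP(W_j)$. This zero is a rational function
of $a$, so the component is a line $\mu_{st}$. Every point of $\mu_{st}$ is
then fixed by $g_{st}$. Thus $g_{st}$ is a central collineation with axis
$\mu_{st}$ and some centre $v_{st}$. Using the same symbol for a line and its
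equation, $d_{st}$ is proportional to $a(v_{st})\mu_{st}(b)$.

For distinct $s,t,u$, the axes $\mu_{st},\mu_{tu},\mu_{su}$ are distinct by
coprimality. The three centres are distinct too: if two were equal, all three
would be, against Lemma~\ref{regular} for $(M\backslash j)^*$. For a general
point $x$ of $\mu_{su}$ we have $g_{st}x=g_{tu}^{-1}x\ne x$, and the line
joining this point to $x$ contains $v_{st}$ and $v_{tu}$. Hence $\mu_{su}$ is
the line $v_{st}v_{tu}$. It follows that $v_{12},v_{13},v_{23}$ are not
collinear, and that $v_{14}=\mu_{12}\cap\mu_{13}=v_{23}$. Likewise
$v_{34}=v_{12}$ and $v_{24}=v_{13}$. Separating variables in \eqref{cross}, we
see that $z$ and $1-z$ are constant multiples of $a(v_{12})^2/a(v_{13})^2$ and
$a(v_{23})^2/a(v_{13})^2$. But the squares of three independent linear forms
are independent.
\end{proof}

\section{Separations of MRD-codes}\label{sep}
Let $M$ be ordinary, with $k\ge3$. For a partition $I,T,J$ of the indices put
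$M(I,T)=M[I\cup T]/I$. Its parameters are $a=([a_i])_{i\in I}$ and
$b=([b_j])_{j\in J}$. Let $N$ be a generic point of a component of $X(M(I,T))$.
Each of $b,a,N$ is generic given the preceding ones, so $(N,a,b)$ is a generic
point of a component of
\begin{equation}\label{inc}
\{(N,a,b):N\in X(M),\ a_i\in N^\perp\cap W_i^\perp,\ b_j\in N\cap W_j\}.
\end{equation}
Let $|I|=k-2$. If $|T|=4$, let $\cY(I,T)$ be the set of the loci over $\KK$ of
the two transversals of $M(I,T)$. If $|T|=5$ and $M(I,T)$ is a regular
quintuple, let $Y(I,T)$ be the locus of its upper component. By \eqref{inc} and
B\'ezout's theorem, its degree is bounded in terms of $\dim V$.

\begin{proposition}\label{vote}
There is an absolute constant $c_1$ with the following property. Let $M$ be an
ordinary general $(m,k)$-configuration, with $k\ge3$ and $m\ge k^{c_1}$. Choose
random disjoint sets $I,I',T,T'$ of sizes $k-2,k-2,5,5$. With probability at
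least $9/10$, the varieties $Y(I,T)$ and $Y(I',T')$ are defined and equal.
\end{proposition}
\begin{proof}
Put $\delta=m^{-1/4}$. We may assume that $m$ is large and $k^2\le m^{1/4}$. By
``almost all'' we mean all but a fraction $O(\delta)$.

\emph{Step 1: the order of the operations.} Consider the set of pairs $(a,b)$
such that all $a_i(b_j)$ vanish, the $a_i$ are independent on each $W_j$,
$j\in J$, and the $b_j$ are independent modulo each $W_i$, $i\in I$. Adding one
parameter at a time, in any order, exhibits it as a tower of open subsets of
projective bundles. So, if it is not empty, every order of the deletions and
contractions gives its generic point, and hence the same minor. The same then
holds for subsets of $I$ and $J$.

Fix $I$ of size $k-2$. We show that this set is not empty for almost all
$4$-sets $T$. Contract first, obtaining lines $L_j$. By Rado's theorem we need
$\dim(W_i+L_S)\ge k+|S|$ for $i\in I$ and $S\subseteq J$. For $|S|\le2$ this
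holds as $M$ is general. By Lemma~\ref{ord}(2), $W_i$ meets the ambient space
of $M/I$ in dimension $3$, so for $|S|\ge3$ it suffices to have
$f_{M/I}(S)\ge3$. Lemma~\ref{circuit} gives this for $|S|\le m-k^2-3$.
Lemma~\ref{random}(b), with $\eps=O(k^2/m)$, gives it for all larger $S$, for
almost all $T$. From now on we discard the minors for which the order matters.

\emph{Step 2: changing $T$.} Fix $I$ of size $k-2$ or $k-3$. By
Lemma~\ref{circuit}, and Lemma~\ref{random} with $\eps=3m^{-3/4}$, almost all
deletions of $M/I$ with $\lfloor m^{1/4}\rfloor$ indices are general. Hence so
are almost all those with $6$ indices. For $|I|=k-2$, Lemma~\ref{many} shows
that $M(I,T)$ is a regular quintuple for almost all $5$-sets $T$.

The five $4$-subsets of such a set $T$ have the same $\cY$. By
Lemma~\ref{six}(1), exchanging a random element of a random $5$-set almost
always preserves $Y$. Two random disjoint sets are joined by at most five
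random exchanges. So there are $\cY(I)$ and $Y(I)$ such that $\cY(I,T)=\cY(I)$
for almost all $4$-sets and $Y(I,T)=Y(I)$ for almost all $5$-sets.

\emph{Step 3: minors of type $(5,3)$.} Fix $I_0$ of size $k-3$, and put
$I_t=I_0\cup\{t\}$. For almost all $5$-sets $T$, each $t\in T$ has
$M(I_t,T\setminus\{t\})$ general and $\cY(I_t,T\setminus\{t\})=\cY(I_t)$. Then
$M(I_0,T)^*$ is a quintuple, because its five deletions are general.

For such $T$ and any variety $Y$, the set $\{t\in T:Y\in\cY(I_t)\}$ is the
union of the supports of the branches with locus $Y$. These supports all
coincide. Indeed, let $N$ be a generic point of such a branch. It is a
transversal of some $M(I_t,T\setminus\{t\})$. Since it gives a generic point of
a component of \eqref{inc}, the parameters of $M(I_0,T)$ are independent
generic points of the spaces $\PP(N^\perp\cap W_i^\perp)$ and $\PP(N\cap W_j)$
over $\KK(N)$. So $Y$ determines the branch up to conjugacy over the field of
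these parameters.

Let $\mu(Y)$ be the fraction of the $t$ with $Y\in\cY(I_t)$.
Lemma~\ref{five}(1) gives $\mu^3(1-\mu)^2=O(\delta)$. Thus $Y$ is either
\emph{rare}, with $\mu=O(\delta^{1/3})$, or \emph{frequent}, with
$1-\mu=O(\delta^{1/2})$. At most two varieties are frequent. Let $\nu$ be the
fraction of the $t$ for which $\cY(I_t)$ has a rare member. A random $T$ has
three supports of size $1$ with probability at least $\nu^3-O(\delta^{1/3})$,
so $\nu=O(\delta^{1/9})$ by Lemma~\ref{five}(3). Hence $\cY(I_t)$ is exactly
the set of frequent varieties for all but a fraction $O(\delta^{1/9})$ of the
$t$. Therefore $M(I_0,T)^*$ is regular with probability $1-O(\delta^{1/9})$.

\emph{Step 4: changing $I$.} Take a random $6$-set $R$ and random distinct
$i,i',j\in R$. Apply Lemma~\ref{six}(2) to $M(I_0,R)$, once with $i,j$ and once
with $i',j$. With probability $1-O(\delta^{1/9})$, both $Y(I_i)$ and
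$Y(I_{i'})$ equal the locus of the lower component of
$M(I_0,R\setminus\{j\})^*$. The sets $I,I'$ are joined by $k-2$ random
exchanges. So the total probability of failure is $O(km^{-1/36})$, which is
less than $1/10$ if $c_1$ is large.
\end{proof}

\begin{theorem}\label{separation}
Let $k\ge3$, $m=\lceil k^{c_1}\rceil$ and $\eps=c_2/(km)^2$, where $c_2>0$ is a
small absolute constant. Let $n\ge m/\eps$, and let $q$ be large in terms of
$n$. If $\cC\subseteq\cL_{n,q}$ is an MRD-code of dimension $k$, then some
$S\subseteq\Gamma$ has $\eps n<|S|<(1-\eps)n$ and $f(S)<m$.
\end{theorem}
\begin{proof}
Otherwise, by Lemma~\ref{random}, a random deletion of $M_\cC$ with $m$ indices
is general with probability at least $9/10$. Two independent random pairs
$(I,T)$ are disjoint with probability at least $9/10$. Applying
Proposition~\ref{vote} inside a random $m$-set containing them, we find that
they give the same $Y(I,T)\subseteq X(M_\cC)$ with probability at least
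$7/10$. So one variety $Y$ equals $Y(I,T)$ for more than half of the pairs.
Since $Y(I+1,T+1)=\sigma Y(I,T)$, we get $\sigma Y=Y$. By Lang--Weil, $Y$ has a
rational point, a contradiction.
\end{proof}

\section{Characterization of linear MRD-codes}\label{charact}
In this section $\cC$ is an MRD-code of dimension $k\ge3$ and $M=M_\cC$. The
function $f$ is invariant under the translations of $\Gamma$, and
$f(\Gamma)=0$.

\subsection{From separations to arcs}
\begin{lemma}\label{subgroup}
Let $H<\Gamma$ have order $d$ and index $t\ge2$.
\begin{enumerate}
\item $\dim W_H=\min(kd,n)$; in particular $f(H)\ge d$.
\item $W_H$ meets trivially each rational subspace of dimension at most $t-k$.
\item If $t/4\le u\le t/2$, a random union $S$ of $u$ cosets of $H$ has
$\EE f(S)\ge n/8$.
\end{enumerate}
\end{lemma}
\begin{proof}
The space $W_H$ is defined over $\FF_{q^t}$. Duals of MRD-codes are MRD
\cite{De}, so the $\FF_{q^t}$-points of $W_H^\perp\subseteq W_0^\perp$ form a
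code of $t\times n$ matrices with distance at least $k+1$. If $t\le k$ this
code is zero, and all claims follow. Let $t>k$. The Singleton bound gives
$\dim W_H\ge kd$, so equality holds and the code is MRD. Its dual has distance
$t-k+1$. This proves (1) and (2).

The Singleton bound now gives $t\dim(W_H\cap G)\le k\dim G$ for rational $G$.
The function $\sum_{x\in\Gamma/H}\dim(W_{H+x}\cap G)-k\dim G$ is supermodular
in $G$. Its largest maximizer is therefore unique, hence rational, and so the
function is never positive. Thus adding a random $W_{H+x}$ to any $G$
multiplies the codimension by at most $1-k/t$ on average. We get
$\EE f(S)\ge n(1-e^{-2u/t}-u/t)\ge n/8$.
\end{proof}

Let $\xi:\Gamma\to\ZZ/t\ZZ$ be an epimorphism, $t\ge2$. Put
$\varphi(l)=f(\xi^{-1}\{1,\dots,l\})$ for $0\le l\le t$. By submodularity
$\varphi$ is concave, and it vanishes at $0$ and $t$. Call $r=\max\varphi$ the
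\emph{width} of $\xi$. The next result is similar in spirit to the theorem of
DeVos and Mohar \cite{DM} on vertex-transitive graphs.

\begin{proposition}\label{arc}
If $\eps n\le|S|\le(1-\eps)n$ and $f(S)\le m$, with $m\ge1$, then some $\xi$
has width $O(m^2\eps^{-1}\sqrt{\log n})$.
\end{proposition}
\begin{proof}
For $\zeta\in\mathbb R^\Gamma$ let
$\hat f(\zeta)=\int_{\mathbb R}f(\{\zeta>v\})\,dv$ be the Lov\'asz extension.
It is convex, positively homogeneous and submodular \cite{Lo2}. It is unchanged
by translations and by adding constants.

Put $\|x\|=|S\setminus(S+x)|$, a subadditive function. We claim that
$D=\{x:\|x\|\le L\}$ generates $\Gamma$ for some $L=O(m^2\log n)$, $L\ge1$.
Suppose that $D$ generates a proper subgroup $H$. Let
$\zeta=\sum_yw_y1_{S+y}$, with independent standard Gaussians $w_y$. Let
$\zeta'$ be constant on the cosets of $H$, with independent centred Gaussian
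values of variance $L$. Then
\[
\EE(\zeta(x)-\zeta(y))^2=2\|x-y\|\ge\EE(\zeta'(x)-\zeta'(y))^2.
\]
Add an independent Gaussian constant to one of the two vectors to equalize the
variances. The covariances of $\zeta$ are then at most those of $\zeta'$. For
Gaussian vectors with equal marginals, lowering the covariances does not lower
the mean of a submodular function \cite{MuS}. So
$\EE\hat f(\zeta)\ge\EE\hat f(\zeta')$. Lemma~\ref{subgroup}(3), applied to the
level sets of $\zeta'$, gives $\EE\hat f(\zeta')\ge c_3n\sqrt L$ with $c_3>0$
absolute. On the other hand $\sum_y1_{S+y}$ is constant, so
\[
\EE\hat f(\zeta)\le m\,\EE\sum_y(w_y-\min w)\le mn\sqrt{2\log n}.
\]
This proves the claim.

Put $\alpha=|S|/n$ and $\beta=\alpha(1-\alpha)\ge\eps/2$. The sums of at most
$l$ elements of $D$ take at least $\min(l+1,n)$ values. So $\|x\|\le\beta n/2$
for at least $\beta n/(2L)$ elements $x$. With normalized Fourier coefficients,
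$\beta-\|x\|/n=\sum_{\chi\ne1}|\widehat{1_S}(\chi)|^2\chi(x)$. Therefore
$\sum_{\chi\ne1}|\widehat{1_S}(\chi)|^4\ge\beta^3/(8L)$, while
$\sum_{\chi\ne1}|\widehat{1_S}(\chi)|^2=\beta$. Some $\chi\ne1$ thus has
$|\widehat{1_S}(\chi)|\ge\beta/\sqrt{8L}$.

Convolving $1_S$ with the probability measure $(1+\operatorname{Re}\chi)/n$
gives $\hat f(\operatorname{Re}(\theta\chi))\le m\sqrt{8L}/\beta$, where
$\theta$ is the phase of $\widehat{1_S}(\chi)$. Write
$\chi=\exp(2\pi i\xi/t)$, with $t$ the order of $\chi$; note that $\theta$ is
real if $t=2$. For $|v|<1/2$, the set $\{\operatorname{Re}(\theta\chi)>v\}$ is
the preimage of an arc of length $l$ with $\min(l,t-l)\ge t/5$. By concavity
$\varphi(l)\ge r/5$. Hence $r\le5m\sqrt{8L}/\beta$.
\end{proof}

\subsection{Transfer maps}
Assume now that $n\ge10^4$ and that some $\xi$ has width $r\le n^{1/4}$. Choose
$\xi$ of \emph{least} width, and put $d=|\ker\xi|$. By Lemma~\ref{subgroup},
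$(k-1)d\le r$, so $t\ge10r^2$. As $\varphi$ is concave with integer values,
$\varphi(l)=r$ for $r\le l\le t-r$. The construction below extends the use of
products of companion matrices in \cite{CMPZ,MS}.

Let $A_x=W_{\xi^{-1}(x)}$ and $A[x,y]=A_x+\dots+A_y$. Define
\[
\Sigma_x=A[x-r,x-1]\cap A[x,x+r-1],\qquad \Sigma_x^+=A[x-r,x]\cap A[x,x+r].
\]
By Grassmann's formula $\dim\Sigma_x=r$ and $\dim\Sigma_x^+=r+d$, and
$\Sigma_x$ does not change if either interval is lengthened by one at its outer
end. So $\Sigma_x^+=A_x+\Sigma_x=A_x+\Sigma_{x+1}$.

Let $R_0=\bigcap_x\Sigma_x$, a rational subspace of dimension $g\le r$. The
intersections $\Sigma_x\cap\dots\cap\Sigma_{x+l}$ decrease strictly until they
become independent of $x$. So any $r+1$ consecutive $\Sigma_x$ meet in $R_0$.
By Lemma~\ref{subgroup}(2), $A_x\cap R_0=0$, whence
\begin{equation}\label{rg}
r-g\ge(k-1)d\ge2.
\end{equation}

Let $\cU_x\subseteq\prod_{\xi(j)=x}W_j$ be the open set of the tuples $(b_j)$
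which form a basis of $\Sigma_x^+$ modulo $\Sigma_x$ and also modulo
$\Sigma_{x+1}$. It is not empty. Indeed, in either quotient the rank function
of the $d$ spaces $W_j$ is submodular and invariant under $\ker\xi$, with total
rank $d$. So any $l$ of them have rank at least $l$, and Rado's theorem
applies. For $b\in\cU_x$ and $y\in\Sigma_x^+$ write
\[
y=\pi_x(y)+\sum_{\xi(j)=x}\phi_j(y)b_j,\qquad\pi_x(y)\in\Sigma_{x+1}.
\]

The kernel of the sum map $\bigoplus_x\Sigma_x^+\to V$ has dimension $tr$. The
tuples $(s_x-s_{x+1})_x$ with $s_x\in\Sigma_x$ form a subspace of codimension
$g$ in it; choose a complement $R_1$. Put $E_x=\Sigma_x\oplus R_1$ and define
the \emph{transfer maps}
\[
\tau_x(b):E_x\to E_{x+1},\qquad(s,\gamma)\mapsto(\pi_x(s+\gamma_x),\gamma).
\]
They are isomorphisms. Another choice of $R_1$ changes them by isomorphisms of
the $E_x$ which do not depend on $b$. So $\sigma$ carries this system to its
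shift by $\xi(1)$.

For $b\in\prod_x\cU_x$, the product $\tau(b)=\tau_{t-1}\cdots\tau_0$ lies in
the group $\bP$ of the automorphisms of $E=E_0$ which act trivially on $R_0$
and on $E/\Sigma$, where $\Sigma=\Sigma_0$. A fixed vector of $\tau(b)$, with
successive images $(s_x,\gamma)$, gives a relation
$\sum_x(s_x+\gamma_x-s_{x+1})=0$ among the $b_j$. Every relation arises in this
way, and the trivial one arises exactly from $R_0$. Therefore
\begin{equation}\label{corank}
n-\dim\langle b_j:j\in\Gamma\rangle=r-\rk(\tau(b)-1).
\end{equation}

Now let $x$ range over $\ZZ$. Fix $b^0\in\prod\cU_x$ and use the $\tau_x(b^0)$
to identify all the $E_x$, $x\in\ZZ$, with $E$. Each $\tau_x(\cU_x)$ becomes an
irreducible subset of $\bP$ containing $1$. By the symmetry $\sigma$, the
dimension of the closure of a product of $l$ consecutive such sets depends only
on $l$. It is at most $\dim\bP=r^2$, so for some $l_0\le r^2$ it is the same
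for $l_0$ and $l_0+1$. Then all these closures with $l\ge l_0$ coincide. They
form a closed irreducible submonoid of $\bP$, hence a connected subgroup $\bG$.

Replacing $b_j$ by $b_j+w$, where $w\in W_j$ and $\phi_j(w)=0$, replaces
$\pi_x$ by
\begin{equation}\label{rankone}
\pi_x-\pi_x(w)\otimes\phi_j.
\end{equation}
Put $\psi_j(s,\gamma)=\phi_j(s+\gamma_x)$. It follows that $\bG$ contains all
the invertible maps
\begin{equation}\label{refl}
1+v\otimes\psi_j\tau_x^{-1},\qquad v\in\pi_x(W_j).
\end{equation}
By Lemma~\ref{subgroup}, $\pi_x(W_j)\subseteq A_x$ has dimension $k-1$ and
meets $R_0$ trivially. Since $\Sigma_x\ne\Sigma_{x+1}$, some $\psi_j$ is
nonzero on $\Sigma$.

\begin{lemma}\label{irr}
Every $\bG$-invariant subspace of $E$ contains $\Sigma$ or lies in $R_0$.
\end{lemma}
\begin{proof}
Lift the indices to the group
$\tilde\Gamma=\{(j,x)\in\Gamma\times\ZZ:\xi(j)\equiv x\}$, and call $x$ the
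\emph{height}. For $j\in\tilde\Gamma$ of height $x$, let $C_j\subseteq\Sigma$
be the least invariant subspace containing $\pi_x(W_j)$ for all $b\in\cU_x$.
Let $C$ be invariant and $C_j\not\subseteq C$. By \eqref{refl}, $\psi_j(C)=0$.
By \eqref{rankone}, $\phi_j(W_i)=0$ for each $i$ of the same height with
$C_i\subseteq C$. Both statements follow first for general $b$, and then for
all $b$.

Invariant subspaces are transported between the $E_x$ independently of $b^0$.
So, by symmetry, all the $C_j$ have the same dimension, and
$\Delta=\{j:C_j=C_0\}$ is a subgroup of $\tilde\Gamma$. Take
$0\ne v\in\pi_0(W_0)$. As $v\notin R_0$, there is a first $x\in[1,r]$ with
$v\notin\Sigma_{x+1}$. The vector $v$ is carried unchanged to $\Sigma_x$, and
$\phi_j(v)\ne0$ for some $j$ of height $x$. This $j$ lies in $\Delta$.

Let $S_y\subseteq\Gamma$ be the image of the elements of $\Delta$ with height
in $[0,y)$. Take a vector in one of the corresponding $W_i$ and apply the
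successive projections $\pi_x$ at $b^0$, up to height $y$. By the first
paragraph, only multiples of the $b_j^0$ with $j\in S_y$ are subtracted, and
the result lies in the copy of $C_0$ in $\Sigma_y$. Hence
$f(S_y)\le\dim C_0\le r$ for all $y$.

For large $y$, the set $S_y$ is a subgroup with at least $t/r>r$ elements. By
Lemma~\ref{subgroup}(1) it is $\Gamma$. The heights of $\Delta$ form a group
$e\ZZ$ with $1\le e\le r$. Those of the kernel of $\Delta\to\Gamma$ form a
group $t'\ZZ$ with $t'\ge t$. So the height divided by $e$ induces an
epimorphism $\Gamma\to\ZZ/(t'/e)\ZZ$, whose arcs have the $S_y$ as preimages.
Its width is at most $\dim C_0$. By the minimality of $r$, all the $C_j$ equal
$\Sigma$.

An invariant subspace not containing $\Sigma$ is thus killed by all the
$\psi_j$. The successive images of any of its vectors $(s,\gamma)$ satisfy
$s_{x+1}=s_x+\gamma_x$, and $s_t=s_0$ since $\sum\gamma_x=0$. By the choice of
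$R_1$ we get $\gamma=0$, and then $s\in R_0$.
\end{proof}

Let $\bP^1$ be the subgroup of $\bP$ of determinant $1$. It consists of the
block triangular matrices with diagonal blocks $1$, $\mathrm{SL}_{r-g}$, $1$.
The next lemma, a variant of a theorem of McLaughlin \cite{Mc}, is the place
where $k\ge3$ is essential.

\begin{lemma}\label{group}
The group $\bG$ is $\bP^1$ or $\bP$.
\end{lemma}
\begin{proof}
For $\psi\in R_0^\perp\subseteq E^*$, let $C(\psi)$ be the largest subspace of
$\Sigma$ such that $\bG$ contains every invertible $1+v\otimes\psi$ with
$v\in C(\psi)$. By \eqref{refl}, some $\psi$ is nonzero on $\Sigma$ and has
$C(\psi)$ of dimension at least $2$ modulo $R_0$. Let $O$ be its $\bG$-orbit,
which is irreducible. By Lemma~\ref{irr}, $O$ spans $R_0^\perp$ and the
$C(\psi)$, $\psi\in O$, span $\Sigma$.

Take general $\psi,\psi',\psi''\in O$, with spaces $C,C',C''$. If
$v\in C'\cap\ker\psi$, the invertible maps $1+\lambda v\otimes\psi'$ fix $\psi$
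and so preserve $C$. Since $\psi'(C)\ne0$, we get $v\in C$. If $C=C'$, then
$C=\Sigma$. Otherwise $C\cap C'=C'\cap\ker\psi=C\cap\ker\psi'$. The forms
$\psi',\psi''$ are independent on $C$, so $C=(C\cap C')+(C\cap C'')$. Thus $C$
lies in $\ker\psi$ and in $C'+C''$. Varying $\psi$ gives $C'+C''=\Sigma$, so
the three spaces are hyperplanes of $\Sigma$. In both cases
$C\supseteq\Sigma\cap\ker\psi$.

Consequently $O$ contains the line $\psi+\KK\psi'$. So its tangent space at
$\psi$ is $R_0^\perp$, and $O$ is dense in $R_0^\perp$. Being closed, $\bG$
contains all the $1+v\otimes\psi$ with $v\in\Sigma$, $\psi\in R_0^\perp$ and
$\psi(v)=0$. These include the elementary matrices which generate $\bP^1$.
\end{proof}

\begin{lemma}\label{fibre}
For an interval $I$ of length at least $3l_0$, the product map
$\cU_I=\prod_{x\in I}\cU_x\to\bG$ has geometrically irreducible generic fibre.
\end{lemma}
\begin{proof}
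We use Gowers' mixing argument \cite{Go}; here constants may depend on
everything except $Q$. Cut $I$ into three intervals of length at least $l_0$.
Restrict the three dominant product maps to dense open sets on which all fibres
have the generic dimension. Over a large field $\FF_Q$, the uniform measures on
these sets give probability measures on $\bG(\FF_Q)$ with densities $O(1)$. We
apply Fourier inversion to their convolution.

The group $\bP^1(\FF_Q)$ is the normal closure of $\mathrm{SL}_{r-g}(\FF_Q)$.
So an irreducible representation which does not factor through the determinant
has degree at least $(Q-1)/2$ \cite{LS}. By Parseval's identity, these
representations contribute $O(Q^{-1/2})$ to the density at each point. If
$\bG=\bP$, then each $\det\tau_x$ is nonconstant. As a function of a suitable
$b_j$, it is a nonconstant ratio of two linear forms. So each nontrivial
character of the determinant has mean $O(1/Q)$ for each of the three measures,
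and together these characters contribute $O(Q^{-2})$.

The density of the convolution is therefore $1+O(Q^{-1/2})$ everywhere. By
Lang--Weil, every fibre of the restricted map has exactly one component of top
dimension. The generic fibre is equidimensional, so it is geometrically
irreducible.
\end{proof}

\begin{theorem}\label{ring}
Under the assumptions of this subsection, if $q$ is large in terms of $n$, then
$\cC=\cG_{k,s}\circ P$ or $\cC=\cH_{k,s}(\eta)\circ P$ for an invertible
$P\in\cL_{n,q}$.
\end{theorem}
\begin{proof}
The maps $\tau(b)$ lie in one coset of $\bG$, which is $\bP$ or a set
$\{\det=\lambda\}$. If this coset contains $1$, put $Z=\{1\}$ and $r'=r$.
Otherwise put $r'=r-1$ and
\[
Z=\{1+v\otimes\psi:v\in\Sigma,\ \psi\in R_0^\perp,\ \psi(v)=\lambda-1\}.
\]
In both cases $Z$ is irreducible. By \eqref{corank}, $\mathcal Z=\tau^{-1}(Z)$
is the set of the $b\in\prod\cU_x$ of rank $n-r'$. It is stable under the
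Frobenius map $(b_j)\mapsto(\sigma b_{j-1})$ of $\prod W_j$, whose fixed points
are the tuples of conjugates of codewords.

Let $I$ be an arc of length $l_0$ or $l_0+1$, and compute $\tau$ and $Z$
starting from its first element. The complementary arc has length at least
$3l_0$. By Lemma~\ref{fibre}, the map $\mathcal Z\to\cU_I\times Z$ has
geometrically irreducible generic fibre. So exactly one component
$\mathcal Z_I$ of $\mathcal Z$ dominates $\cU_I\times Z$. Moving the starting
point by one conjugates $\tau$ by a function on $\cU_I$. Hence the component
for $[x,x+l_0]$ is also the component for $[x,x+l_0-1]$ and for $[x+1,x+l_0]$.
All the $\mathcal Z_I$ therefore coincide, and this component is stable under
Frobenius. Its closure is a component of the cone of tuples of rank at most
$n-r'$, so its degree is bounded in terms of $n$. Lang--Weil gives a nonzero
codeword of rank at most $n-r'$. Thus $r'\le k-1$.

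By \eqref{rg} we now have $d=1$. Moreover, either $r=k-1$ and $g=0$, or $r=k$,
$\bG=\bP^1$ and $\lambda\ne1$. In the second case also $g=0$: otherwise
$\pi_x(W_j)+R_0=\Sigma$, and some map \eqref{refl} has determinant different
from $1$.

Let $\xi(s)=1$, so that $\gcd(s,n)=1$. The space $\Sigma_0^+\supseteq W_0$ is
defined over $\FF_{q^n}$ and has dimension $r+1$. It meets its image under
$\sigma^s$ in the hyperplane $\Sigma_1$, and it has no nonzero rational vector
since $R_0=0$. By \cite[Lemma 3.5]{GZ}, a space with these properties is
$\langle P,P^{[s]},\dots,P^{[sr]}\rangle$ for some $P\in\cL_{n,q}$. The
conjugates of $P$ span $V$, so $P$ is invertible. If $r=k-1$, then
$\cC=\cG_{k,s}\circ P$.

Let $r=k$, and give $\Sigma_x$ the basis $P^{[sx]},\dots,P^{[s(x+k-1)]}$. For
$b_0=\sum_{i=0}^k\beta_iP^{[si]}$ we have $\det\tau_0=(-1)^k\beta_k/\beta_0$.
This is constant on $\cU_0$, because $\bG=\bP^1$. So $\cC$ is a hyperplane
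$\beta_k=\eta\beta_0$ with $\eta\ne0$, that is, $\cC=\cH_{k,s}(\eta)\circ P$.
Finally $(-1)^{nk}\mathrm N_{q^n/q}(\eta)=\lambda\ne1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cC$ have dimension $k$. By Theorem~\ref{separation} and
Proposition~\ref{arc}, some $\xi$ has width at most $k^{O(1)}\sqrt{\log n}$.
If $c$ is large enough, this is at most $n^{1/4}$, and Theorem~\ref{ring}
applies. The case of dimension $n-k$ follows because the MRD property and both
families are preserved by Delsarte duality \cite{De,Sh,LTZ}.
\end{proof}

\section{Distinguishers for MRD-codes}\label{disting}
We return to the questions in \cite[Remark 4.4]{GZ}.

\begin{corollary}
Let $k,n,q$ be as in Theorem~\ref{main}, and let $\cC\subseteq\cL_{n,q}$ be an
$\FF_{q^n}$-linear code of dimension $k$ or $n-k$.
\begin{enumerate}
\item If $\cC$ is MRD, then $h(\cC)\in\{\dim\cC-1,\dim\cC-2\}$ and
$\ind(\cC)=h(\cC)+1$. In particular, neither $h(\cC)<\dim\cC-2$ nor
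$\ind(\cC)<\frac12\dim\cC$ occurs.
\item Whether $\cC$ is MRD can be decided from a generator matrix in time
polynomial in $n$ and $\log q$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) follows from Theorem~\ref{main} and the values of the invariants on
the two families \cite[Theorem 4.2]{GZ}. For (2), we may assume by duality that
$\dim\cC=k$. For the codes of Theorem~\ref{ring}, the last nonzero term of the
chain $\cC\supset\cC\cap\cC^{[s]}\supset\cC\cap\cC^{[s]}\cap\cC^{[2s]}\supset\cdots$
is spanned by $P^{[s(k-1)]}$. For each $s$ coprime to $n$, compute this
candidate for $P$, test whether it is invertible, and compare
$\cC\circ P^{-1}$ with the two normal forms.
\end{proof}

\begin{remark}
We have not computed $c$ or $q_0(n)$, and the proof gives no information on
small fields or on dimensions between $n^{1/c}$ and $n-n^{1/c}$. It remains
open whether Theorem~\ref{main} holds for all $3\le k\le n-3$ once $n$ exceeds
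an absolute constant, and whether $q_0$ can be chosen independently of $n$.
\end{remark}

\end{document}
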